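\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\K}{\mathcal K}
\newcommand{\aas}{a.a.s.}

\title{Sharp exponents inside the clustering window\\ for random linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $cn$ random linear equations over GF(2) in $n$ variables, with $r\ge3$ variables in each equation. As $c$ passes a threshold $c_r^*$, the solutions break into clusters. Gao and Molloy gave polynomial bounds on the connectivity and separation of the clusters when $c=c_r^*\pm n^{-\delta}$. We determine the exact exponents for every $0<\delta<1/2$. Above the threshold, the step size needed to connect a cluster is $n^{\delta/(2a)+o(1)}$, and the least distance between two clusters is $n^{1-\delta(3/2-1/(2a))+o(1)}$. Below it, the step size needed to connect all solutions is $n^{\delta(1/(2a)+1/(2b))+o(1)}$. The constants $a,b$ solve an equation involving the Gamma function, which was derived non-rigorously in statistical physics. It follows that the clusters are not linearly separated in this range, and that a conjecture of Gao and Molloy holds.
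\end{abstract}

\section{Introduction}

Statistical physics predicts that the solutions of many random constraint satisfaction problems split into clusters well before the problem becomes unsatisfiable. Small changes suffice to move around a cluster, while leaving it requires changing many variables at once. Random linear equations over GF(2), or $r$-XORSAT, are a model in which this can be proved. The clusters were described in~\cite{cdmm,mrz} in terms of the 2-core of a hypergraph. Achlioptas and Molloy~\cite{am} and Ibrahimi, Kanoria, Kraning and Montanari~\cite{ikkm} then established the picture for constant densities on either side of the clustering threshold $c_r^*$.

Gao and Molloy~\cite{gm}, building on their work on the stripping process~\cite{gm1,g2}, considered densities $c_r^*\pm n^{-\delta}$. They showed that just above the threshold the connectivity parameter of a cluster is $n^{\Theta(\delta)}$. They conjectured that the same holds just below it, and they asked whether the clusters are at linear distance from each other. We know of no later improvement of their bounds.

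There is a related calculation in the physics literature. Montanari and Semerjian~\cite{ms} (see also~\cite{sem}) studied the least number of variables that must be changed along with a given one, when the hypergraph is replaced by a random tree. A non-rigorous scaling analysis led them to two size scales, $\eps^{-1/(2a)}$ and $\eps^{-1/(2a)-1/(2b)}$, at density $c_r^*-\eps$. Distances between clusters at constant density were computed with the cavity method by Mora and M\'ezard~\cite{mm}.

We prove that these two scales are the connectivity parameters on the two sides of the threshold, and we find the distance between clusters. The tree calculation cannot be applied directly, because the relevant structures have depth polynomial in $n$ and may contain many cycles. We work instead with a weighted stripping process on the hypergraph itself.

\section{Main results}

\subsection{Random linear equations and random hypergraphs}

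Fix $r\ge3$. Let $\mathcal H_r(n,cn)$ be a uniformly random $r$-uniform hypergraph with $n$ vertices and $cn$ edges. The system $X_r(n,cn)$ has a variable for each vertex. For each edge, it requires the sum of the variables in the edge to equal an independent uniform element of GF(2). The \emph{2-core} is what is left after repeatedly deleting vertices of degree less than two, with their edges. The threshold for a non-empty 2-core is
\[
c_r^*=\min_{\mu>0}\frac{\mu}{r(1-e^{-\mu})^{r-1}}.
\]
The minimum is attained only at $\mu_r$, the positive root of $e^\mu-1=(r-1)\mu$. The satisfiability threshold is larger than $c_r^*$~\cite{dm,ps}, so the systems we consider have solutions asymptotically almost surely (\aas).

\subsection{Solution clusters}

Two solutions are \emph{$f$-connected} if they are joined by a sequence of solutions in which consecutive terms differ in at most $f$ variables. Otherwise they are \emph{$f$-separated}. A set is $f$-connected if all its pairs are. Two sets are $f$-separated if every pair with one member in each set is.

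The solutions form a coset of the kernel $\K$ of the system. The \emph{size} of a vector is its number of non-zero entries. Let $\K_0$ be the subspace of those $\sigma\in\K$ that vanish on every vertex having degree at least three in the 2-core. On the 2-core, such a vector is a sum of cycles of degree-two vertices, which are the \emph{core flippable cycles} of~\cite{am,gm}. The \emph{clusters}, as defined in those papers, are the cosets of $\K_0$ in the solution set. Thus the clusters are $f$-connected if $\K_0$ is spanned by vectors of size at most $f$. They are pairwise $f$-separated if every vector of $\K\setminus\K_0$ has size more than $f$.

The best previous bounds are as follows.

\begin{theorem}[\cite{gm}]\label{old}
There are $\kappa=\kappa(r)$ and $Z=Z(r)>0$ such that the following hold \aas\ for $0<\delta<1/2$. If $c=c_r^*+n^{-\delta}$, then the clusters are $n^{\kappa\delta}$-connected and pairwise $Zn^{1-r\delta}$-separated; if also $\delta$ is sufficiently small, they are not $n^{\delta/20}$-connected. If $c=c_r^*-n^{-\delta}$, then the solution set is $n^{\kappa\delta}$-connected.
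\end{theorem}

\subsection{Our contribution}

Put
\[
\la=\frac{r-2}{(r-1)\mu_r},\qquad \psi(p)=\frac{\Gamma(1+p)^2}{\Gamma(1+2p)}\quad(p>-1/2).
\]
Since $\log\Gamma$ is strictly convex, $\psi$ increases from $0$ to $1$ on $(-1/2,0]$ and decreases from $1$ to $0$ on $[0,\infty)$. For $0<\mu<2$, comparing power series gives $(e^\mu-1)/\mu<1/(1-\mu/2)$. Hence $\mu_r>2(r-2)/(r-1)$, that is, $\la<1/2$. Define $a,b>0$ by
\[
\psi(-a)=\psi(b)=\la .
\]
As $\psi(-1/3)=0.68\ldots$ and $\psi(1)=1/2$, we have $1/3<a<1/2$ and $b>1$. Our exponents are
\[
\kappa_+=\frac1{2a},\qquad \omega=\frac32-\frac1{2a},\qquad \kappa_-=\frac1{2a}+\frac1{2b}.
\]

\begin{theorem}\label{sup}
Fix $r\ge3$ and $0<\delta<1/2$, and let $c=c_r^*+n^{-\delta}$. Then \aas\ in $X_r(n,cn)$:
\begin{enumerate}
\item[(a)] each cluster is $n^{\kappa_+\delta+o(1)}$-connected;
\item[(b)] any two clusters are $n^{1-\omega\delta-o(1)}$-separated;
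\item[(c)] each cluster contains two solutions that are $n^{\kappa_+\delta-o(1)}$-separated;
\item[(d)] each solution is within Hamming distance $n^{1-\omega\delta+o(1)}$ of a solution in another cluster.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sub}
Fix $r\ge3$ and $0<\delta<1/2$, and let $c=c_r^*-n^{-\delta}$. Then \aas\ in $X_r(n,cn)$:
\begin{enumerate}
\item[(a)] the solution set is $n^{\kappa_-\delta+o(1)}$-connected;
\item[(b)] there are two solutions that are $n^{\kappa_-\delta-o(1)}$-separated.
\end{enumerate}
\end{theorem}

\begin{center}
\begin{tabular}{c|ccc|ccc}
$r$&$\la$&$a$&$b$&$\kappa_+$&$\omega$&$\kappa_-$\\\hline
3&0.3980&0.4221&1.2218&1.185&0.315&1.594\\
4&0.3502&0.4334&1.3416&1.154&0.346&1.526\\
5&0.3210&0.4400&1.4218&1.136&0.364&1.488
\end{tabular}
\end{center}

\noindent{\bf Remarks.}

\noindent(i) For every $r$ we have $1<\kappa_+<3/2$ and $0<\omega<1/2$. These replace the constants $\kappa$, $1/20$ and $r$ in the exponents of Theorem~\ref{old}.

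\noindent(ii) Theorem~\ref{sup}(d) shows that the clusters are not linearly separated, which answers the question in~\cite{gm}. Theorem~\ref{sub}(b) proves Conjecture~8 of~\cite{gm} with the best exponent.

\noindent(iii) We have $\kappa_+\delta<1-\omega\delta$ for all $\delta<1/2$. So throughout this range there are values of $f$ for which the $f$-connected components are exactly the clusters.

\noindent(iv) The constants $a,b,\kappa_-$, and the recursion behind our weights, are due to Montanari and Semerjian~\cite{ms}. We have not found $\omega$ in the literature. Our proofs do not rely on the predictions of~\cite{ms,sem}.

\section{AP-model and the stripping process}\label{sec:ap}

It suffices to prove the theorems with each $o(1)$ replaced by an arbitrary positive constant. Write $k=r-1$, $d=rc$ and $\eps=n^{-\delta}$. We call $c=c_r^*+\eps$ \emph{supercritical} and $c=c_r^*-\eps$ \emph{subcritical}. Fix $0<\eta<\frac1{10}\min\{\delta,\frac12-\delta\}$ and put
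\[
\xi=n^{-\eta}\sqrt\eps,\qquad \Delta=n^{1/2}\log n,
\]
so that $\Delta=o(n\xi^2)$. The letter $C$ denotes constants that may change from line to line.

We use the AP-model~\cite{cw}. Allocate $dn$ \emph{copies} independently and uniformly to $n$ vertices, and partition the copies uniformly into edges of size $r$. The resulting \emph{configuration} is simple with probability bounded away from zero, and conditional on this it is distributed as $\mathcal H_r(n,cn)$ (see~\cite[Section 4]{gm}). So we may prove \aas\ statements in this model. The degree of a vertex is its number of copies. A vector is in the kernel if each edge contains an even number of copies from its support. Standard estimates show that \aas
\begin{equation}\label{deg}
\max_v\deg v\le\log n,\qquad \sum_v(\deg v)_j\le(2d)^jn\quad\text{for all }j\ge1,
\end{equation}
where $(\cdot)_j$ is the falling factorial.

\subsection{Prices and weights}

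A \emph{leaf} is a vertex of degree one. In a \emph{step} we choose a leaf and \emph{fire} it: we delete it with its copy, and we \emph{kill} the other $k$ copies in its edge. Copies not yet removed are \emph{live}. Vertices of degree zero are kept. When there are no leaves, what remains is the 2-core and some isolated vertices.

Each step is given a \emph{price}, which is also the price of every copy it removes. The \emph{weight} of a vertex is one plus the total price of its killed copies. Prices are \emph{natural} if the price of each step is the weight of the fired leaf.

\begin{lemma}\label{lift}
Let $R'$ be obtained from $R$ by some steps. Every kernel vector $\sigma'$ of $R'$ extends uniquely, and linearly, to a kernel vector $\sigma$ of $R$, and every kernel vector of $R$ arises in this way. A fired vertex is in the support of $\sigma$ only if its step killed a copy of a vertex in that support. With natural prices, the support of $\sigma$ has total weight in $R$ at most the total weight in $R'$ of the support of $\sigma'$.
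\end{lemma}

\begin{proof}
It is enough to treat one step. The deleted equation determines the value of the fired vertex $v$. This value is 1 only if the step killed a copy of a vertex in the support of $\sigma'$. With natural prices, that vertex gained the weight of $v$.
\end{proof}

Initially all weights are 1. So with natural prices, weights bound the sizes of vectors in $\K$.

\subsection{The cut-off line}

We expose the partition using a cut-off line, following Kim~\cite{kim}; see also Janson and Luczak~\cite{jl}. Give the copies independent \emph{labels} in $[0,1]$ with distribution function $u^k$. A line starts at $u=1$. After a leaf is fired, the line moves down until it has met the labels of $k$ live copies, and these are the copies killed. Our choices will depend only on the allocation and on the labels of killed copies. Hence the live labels are always conditionally independent and identically distributed below the line, and each kill is uniform among the live copies. At any stopping time between steps, the partition of the live copies is uniform.

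A fired copy has the lowest label at its vertex. Therefore a vertex with at least two labels below the line has exactly those copies live, and a leaf has exactly one label below the line.

Let $\phi=1-e^{-\mu_r}$. We describe a position $u$ by its \emph{height} $x$, where $u=\phi+(1-\phi)x$. Define
\[
N(x)=n\,du^ke^{-du^k},\qquad q(x)=1-(1-u)e^{du^k},\qquad \rho(x)=kdu^{k-1}e^{-du^k}.
\]
At $c=c_r^*$ we have $d\phi^k=\mu_r$, $kd\phi^{k-1}(1-\phi)=1$ and $(k-1)(1-\phi)/\phi=\la$; also $q>0$ for $u\in(0,1]\setminus\{\phi\}$. For $c=c_r^*\pm\eps$ and small $|x|$, Taylor's theorem gives
\begin{align}
q(x)&=\tfrac{1-\la}2x^2\mp r\phi^k\eps+O(|x|^3+\eps|x|+\eps^2),\label{q}\\
\rho(x)&=1-(1-\la)x+O(x^2+\eps),\label{rho}
\end{align}
as well as $q'(x)=(1-\la)x+O(x^2+\eps)$ and $q''(x)=1-\la+O(|x|+\eps)$. In the supercritical case, let $x_*=\Theta(\sqrt\eps)$ be the positive root of $q$ near zero.

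The labels at a vertex are within total variation distance $O(1/n)$ of a Poisson process with mean measure $dku^{k-1}\,{\rm d}u$. In terms of height, its intensity is $1+O(|x|+\eps)$. Changing one copy affects at most two vertices. So by Azuma's inequality, with probability $1-n^{-\Omega(\log n)}$,
\begin{equation}\label{conc}
\#\{\text{vertices whose labels have property }\mathcal P\}=n\Pr(\mathcal P)+O(\Delta)
\end{equation}
for any given $\mathcal P$, the probability being taken in the Poisson process. We apply this with the line at every point of a grid of mesh $1/n$. Each grid interval \aas\ contains $O(\log^2n)$ labels, so the bounds we derive extend to all positions by rounding in the appropriate direction.

\begin{lemma}\label{count}
Fix a rule for choosing leaves. Let $A$, $L$ and $n_2$ be the numbers of live copies, leaves and vertices of degree two. Then \aas, as long as $A\ge n^{3/4}$,
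\[
A=dnu^r+O(\Delta),\qquad L=N(x)q(x)+O(\Delta),\qquad 2kn_2=\rho(x)A+O(\Delta).
\]
\end{lemma}

\begin{proof}
Let $A_i$ be the number of live copies just before the $i$th kill; this is deterministic. That kill multiplies $u^k$ by $e^{-E_i/A_i}$, where the $E_i$ are independent exponentials of mean one. We have $\sum1/A_i=\frac kr\log(dn/A)+O(1/A)$. By Bernstein's inequality, $\sum(E_i-1)/A_i=O(A^{-1/2}\log n)$ throughout. This gives the first estimate.

There are $dnu^k+O(\Delta)$ labels below the line, and by~\eqref{conc}, $N(x)+O(\Delta)$ of them are the only such label at their vertex. The others are exactly the live copies that are not in leaves. So $L=A-dnu^k+N(x)+O(\Delta)$, which is the second estimate. The third follows from~\eqref{conc}.
\end{proof}

In the supercritical case it follows that the process \aas\ ends at a height within $\xi$ of $x_*$. Indeed, the estimate for $L$ is positive above $x_*+\xi$ and negative at $x_*-\xi$. In the subcritical case the process reaches $u=n^{-1/(8r)}$. When bounding conditional probabilities, we tacitly stop the process if an estimate for $A$, $L$ or $n_2$ fails.

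The function $\psi$ enters through the next lemma. Let $\nu_p$ be the measure $|p|s^{p-1}\,{\rm d}s$ on $(0,\infty)$, and let $D_s=\{(s_1,s_2)\in(0,s)^2:s_1+s_2>s\}$.

\begin{lemma}\label{area}
For $p>-1/2$, $p\neq0$, we have $(\nu_p\times\nu_p)(D_s)=(1-\psi(p))s^{2p}$. For $0<\alpha<1/2$ and $\beta>0$, we have $(\nu_{-\alpha}\times\nu_\beta)(D_s)=O(s^{\beta-\alpha})$.
\end{lemma}

\begin{proof}
By scaling we may take $s=1$. The first measure is $p\int_0^1t^{p-1}(1-(1-t)^p)\,{\rm d}t$, which is analytic in $p>-1/2$. For $p>0$ it equals $1-\psi(p)$ by the Beta integral, so it does for all $p$. The second is $\alpha\int_0^1t^{-\alpha-1}(1-(1-t)^\beta)\,{\rm d}t<\infty$.
\end{proof}

Informally, a leaf at height $x$ is too heavy to be fired mainly when two of its killed copies together cost more than the current price. If the price grows like $|x|^{1/p}$, this happens to about $\frac12(1-\psi(p))x^2N(x)$ vertices. By~\eqref{q}, there are about $\frac12(1-\la)x^2N(x)$ leaves. The two counts agree when $p=-a$ or $p=b$.

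\section{Bounding cycles and stopping sets}

In this section $R$ is a configuration with given degrees and a uniform partition of its $A$ copies. Each vertex of degree two is designated \emph{marked} or \emph{plain}. For $\sqrt\eps\le g\le1$, call $R$ \emph{$g$-tame} if it satisfies~\eqref{deg} and, for a fixed constant $C$, it has
\begin{itemize}
\item $A\ge n/C$ copies;
\item at most $Cg^2n$ leaves and at most $Cgn$ marked vertices;
\item at most $(1-g/C)A/(2k)$ plain vertices.
\end{itemize}
By Lemma~\ref{count} and~\eqref{rho}, the supercritical 2-core is \aas\ $\sqrt\eps$-tame, with no marked vertices.

A \emph{path} is a sequence of distinct plain vertices in which consecutive vertices are joined by distinct edges. A \emph{cycle} is a path closed up by one more edge.

\begin{lemma}\label{path}
Let $R$ be $g$-tame, with given weights that are at most $M$ and sum to at most $Mgn$. With probability $1-O(1/n)$, every path has at most $g^{-1}\log^2n$ vertices and total weight at most $M\log^2n$. The expected number of cycles with at most $g^{-1}\log^2n$ vertices is $O(\log n)$.
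\end{lemma}

\begin{proof}
Write $W_v$ for the weights and let $i\le g^{-1}\log^2n+1$, so that $i=o(gn)$. For a small constant $\theta>0$, tameness gives
\[
\frac{2k}{A-ri}\sum_{v\text{ plain}}e^{\theta W_v/M}\le1-\Omega(g).
\]
So the sum of $e^{\theta(\text{weight})/M}$ over paths with $i$ vertices has expectation $O(n)(1-\Omega(g))^i$. Markov's inequality gives both claims about paths. Likewise, the expected number of cycles with $i$ vertices is at most $(1-\Omega(g))^i/i$.
\end{proof}

A \emph{stopping set} is a set $S$ of vertices of positive degree such that no edge contains exactly one copy from $S$. The support of a kernel vector, less its isolated vertices, is a stopping set. Let $I(S)$ be the bipartite multigraph whose nodes are the vertices of $S$ and the edges meeting $S$, with one \emph{link} for each copy from $S$. Call $S$ \emph{connected} if $I(S)$ is. In that case let $z(S)$ be the cycle rank of $I(S)$, and let $\ell(S)$ be the number of leaves and marked vertices in $S$.

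The next lemma says that a stopping set needs about $\log n$ leaves or marked vertices for each independent cycle. It is related to the count of linked sets in the 2-core in~\cite{am,gm}.

\begin{lemma}\label{stop}
There is a constant $\theta>0$ such that, if $R$ is $g$-tame, then with probability $1-n^{-\Omega(1)}$:
\begin{enumerate}
\item[(a)] every connected stopping set with $2\le z\le n^{1-\eta}g^3$ has $\ell\ge\theta z\log n$;
\item[(b)] at most $n^\eta/g$ vertices lie in connected stopping sets with $z=1$ and $\ell<\theta\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{path}, we need only count sets whose paths have at most $g^{-1}\log^2n$ vertices. Fix $1\le z\le n^{1-\eta}g^3$ and $\ell\le z\log n$. Call a node of $I(S)$ \emph{special} if it is a leaf, is marked, or has degree at least three. If there is no special node, then $S$ is a cycle, and Lemma~\ref{path} counts these. Otherwise, suppress the other nodes. This leaves a connected \emph{skeleton} with, say, $p$ links.

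Suppose there are $\ell_1$ leaves and $\ell_2$ marked vertices. Over the nodes of degree at least three, $\sum(\deg-2)=2z-2+\ell_1$, and $\deg\le3(\deg-2)$ for each of them. Hence
\begin{equation}\label{links}
p\le2\ell_1+\ell_2+3z-3.
\end{equation}
There are at most $C^p(2z)^z$ skeletons, even if we record the types of the nodes and an order of the links at each node. To see this, cut the $z$ links outside a spanning tree. The result is a plane tree with $p+z\le2p$ links, together with a pairing of $2z$ loose ends.

Fix a skeleton. We choose its vertices, an order of the copies at each of them, and a path along each link. These choices divide the copies from $S$ into groups, which must lie in distinct edges. The number of groups is $O(pg^{-1}\log^2n)=o(gn)$. So the probability of this event is at most
\[
(k/A')^{\#\text{copies}-\#\text{groups}}=(k/A')^{|S|+z-1},\qquad A'=A-o(gn).
\]
Assign one factor $k/A'$ to each vertex of $S$, and sum over the choices. A plain vertex contributes $1-\Omega(g)$, so summing over the length of the path gives $C/g$ for each link. A leaf contributes $Cg^2$ and a marked vertex contributes $Cg$. By~\eqref{deg}, a vertex of degree $j\ge3$ contributes $C^j$. The product is at most $C^pg^{2\ell_1+\ell_2-p}(C/n)^{z-1}$. Using~\eqref{links} and summing over skeletons, the expected number of sets with the given $z$ and $\ell$ is at most
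\[
C_0^{\ell+z}(2z)^z(ng^3)^{1-z}
\]
for a constant $C_0\ge e$.

Take $\theta=\eta/(6\log C_0)$ and $\ell<\theta z\log n$. For $z\ge2$ the bound is at most $2zC_0^{\ell+z}(2n^{-\eta})^{z-1}\le n^{-\eta z/6}$. Summing over $\ell$ and $z$ proves~(a). For $z=1$ the expected number of sets is $O(n^{\eta/6}\log n)$, and each has $O(g^{-1}\log^3n)$ vertices. Markov's inequality proves~(b).
\end{proof}

\section{Proof of Theorems~\ref{sup}(a) and~\ref{sub}(a)}\label{sec:up}

In this section and the next, prices are natural. Fix $1/3<\alpha<a$ and $1<\beta<b$. Let $\tau(x)$ be the unique $s>0$ with
\[
x=\xi(s^{-\alpha}-s^\beta).
\]
Then $\tau$ is decreasing and $\tau(0)=1$. Also $\tau(x)=\Theta((\xi/x)^{1/\alpha})$ for $x\ge\xi$, and $\tau(x)=\Theta((|x|/\xi)^{1/\beta})$ for $x\le-\xi$. We will keep the prices below a multiple of $\tau$, using the following lemma. It is proved in Section~\ref{sec:heavy}.

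\begin{lemma}\label{heavy}
There are $\zeta,C>0$ such that the following holds \aas\ for every sufficiently small constant $\gamma>0$. Let $x_0=0$ or, in the supercritical case, $x_0\in\{0,x_*\}$. Suppose that the line is at height $x\in[-\gamma,\gamma]$ and that, for some $V$,
\begin{enumerate}
\item[(i)] each copy killed at a height $y<\gamma$ had price at most $V\tau(y-x_0)$;
\item[(ii)] no weight exceeded $\gamma^2V\tau(\gamma)$ when the line passed $\gamma$.
\end{enumerate}
Then the number of leaves of weight more than $V\tau(x-x_0)$ is at most
\[
N(x)\Big(\big(\tfrac{1-\la}2-2\zeta\big)(x-x_0)^2+C\xi^2\Big)+O(\Delta).
\]
\end{lemma}

Call the other leaves \emph{cheap}. Since $\tau$ is decreasing, firing a cheap leaf preserves~(i).

A \emph{round} fires, one at a time, the vertices that were leaves at its start and are still leaves. It removes at least $L$ copies, and by~\eqref{deg} it multiplies the largest price by at most $2\log n$. We begin by running rounds, and stop after the step that passes $\gamma$. Until then $L=\Omega(n)$, so this takes $O(1)$ rounds and all prices and weights are $\log^{O(1)}n$. Hence (i) and (ii) hold, for either $x_0$, with some
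\[
V=\xi^{-1/\alpha}\log^{O(1)}n .
\]

\begin{proof}[Proof of Theorem~\ref{sub}(a)]
Take $x_0=0$. For small $\gamma$, \eqref{q} gives $q(x)\ge(\frac{1-\la}2-\zeta)x^2+\Omega(\eps)$ on $[-\gamma,\gamma]$. By Lemmas~\ref{count} and~\ref{heavy}, there is always a cheap leaf in this range. We fire cheap leaves until the line passes $-\gamma$. All prices are then at most $V\tau(-\gamma)=\xi^{-1/\alpha-1/\beta}\log^{O(1)}n$.

Now run rounds again, and stop after the step that passes $u=n^{-1/(8r)}$. While $u$ is bounded away from zero, $L=\Omega(n)$. Moreover
\[
A-L=dnu^k(1-e^{-du^k})+O(\Delta)=O(uA),
\]
so a round takes $u$ to $O(u^{1+1/r})$. Thus $O(\log\log n)$ rounds suffice, and they multiply the largest price by $n^{o(1)}$.

In what remains, $\sum_v(\deg v)_2\le(A-L)\log n=O(uA\log n)$. The expected number of sequences of $10r$ distinct vertices of degree at least two, joined consecutively by distinct edges, is therefore at most $n(Cu\log n)^{10r-1}=o(1)$. So \aas\ every component has bounded diameter, and hence has $\log^{O(1)}n$ vertices. The remaining kernel is spanned by vectors supported on single components. By Lemma~\ref{lift}, $\K$ is spanned by vectors of size at most $\xi^{-1/\alpha-1/\beta}n^{o(1)}$. Let $\alpha\to a$, $\beta\to b$ and $\eta\to0$.
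\end{proof}

\begin{proof}[Proof of Theorem~\ref{sup}(a)]
Take $x_0=x_*$. For small $\gamma$, Taylor's theorem at $x_*$ gives
\[
q(x)\ge\big(\tfrac{1-\la}2-\zeta\big)(x-x_*)^2+\Omega(\sqrt\eps)(x-x_*)\qquad(x_*\le x\le\gamma).
\]
As $\xi=o(\sqrt\eps)$, there is a cheap leaf whenever $x\ge x_*+\xi$. Fire cheap leaves until the line passes $x_*+\xi$, and call the resulting configuration $R$.

All prices so far are at most $V$. There are $O(2^i\xi n)$ steps that begin with $x-x_*\in[2^i\xi,2^{i+1}\xi]$, and each has price $O(2^{-i/\alpha}V)$. So the prices, and hence also the weights, sum to $O(\xi nV)$. The configuration $R$ is $\sqrt\eps$-tame with no marked vertices. By Lemma~\ref{path}, \aas\ every path in $R$ has weight $O(V\log^3n)$.

The rest of the process has $O(\xi n)$ steps, which we divide into \emph{phases}. In a phase we fire the leaves present at its start. We also fire every vertex that becomes a leaf during the phase and has degree two in $R$. Other new leaves wait for the next phase.

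By Lemma~\ref{count} and~\eqref{rho}, a step creates at most $1-\Omega(\sqrt\eps)$ new leaves in conditional expectation. So a phase that starts with $L$ leaves has $O(L/\sqrt\eps)$ steps in expectation. A waiting leaf arises only from a kill at a vertex whose degree has already dropped to two since $R$. There are $O(\xi n)$ such vertices, so a step creates $O(\xi)$ waiting leaves in expectation. Each phase therefore multiplies the expected number of leaves by $O(\xi/\sqrt\eps)=O(n^{-\eta})$. After $\lceil2/\eta\rceil$ phases we have \aas\ reached the 2-core.

Each price in a phase is at most the weight of one of its initial leaves plus the weight of a path in $R$. So all prices are at most $V\log^{O(1)}n$, and the final weights sum to at most $\xi nV\log^{O(1)}n$. Now apply Lemma~\ref{path} to the 2-core. There is an $M=V\log^{O(1)}n$ such that \aas
\begin{equation}\label{core}
\begin{gathered}
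\text{all prices, all weights, and the weights of all paths in the 2-core}\\
\text{are at most $M$, and the 2-core has at most $\log^2n$ cycles.}
\end{gathered}
\end{equation}
The space $\K_0$ is spanned by the extensions of these cycles and of the unit vectors at the isolated vertices. By Lemma~\ref{lift}, each has size at most $M$. Let $\alpha\to a$ and $\eta\to0$.
\end{proof}

\subsection{Proof of Lemma~\ref{heavy}}\label{sec:heavy}

Put $s=\tau(x-x_0)$ and $w=\gamma^2\tau(\gamma)$. Given a vertex, let $s_1,s_2,\ldots$ be the values $\tau(y-x_0)$ for its labels at heights $y\in(x,\gamma)$. A leaf of weight more than $Vs$ has exactly one label below $x$ and satisfies $w+\sum s_i>s$. In the Poisson process these two events are independent, and the first has probability $N(x)/n$. By~\eqref{conc}, it suffices to bound the probability $P$ of the second. The implied constants below do not depend on $\gamma$.

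Let $X=\xi s^{-\alpha}$, $Y=\xi s^\beta$ and $Z=X+Y$. The $s_i$ form a Poisson process whose mean measure is at most $(1+O(\gamma))\nu$, where $\nu$ is the restriction of $\xi(\nu_{-\alpha}+\nu_\beta)$ to $(\tau(\gamma-x_0),s)$. The measure $\nu$ has mass at most $2\gamma$ and first moment $O(sZ)$. Its density on $[s/(2j),s]$ is $O(j^2Z/s)$. Since $sZ$ increases with $s$, and $s\ge\tau(\gamma)$, we have $w\le\gamma sZ$ and $w\le s/2$.

Suppose there are exactly $j$ points and $w+\sum s_i>s$. Then $j\ge1$ and the largest point is at least $s/(2j)$. Its distance from $s$ is less than $w$ plus the sum of the other points. Integrating over the largest point first, this event has probability at most
\[
\frac{2^j}{(j-1)!}\,O\Big(\frac{j^2Z}s\Big)\Big(\gamma sZ(2\gamma)^{j-1}+(j-1)sZ(2\gamma)^{j-2}\Big).
\]
The sum over $j\ne2$ is $O(\gamma Z^2)$. In the same way, the case where $j=2$ and $s-w<s_1+s_2\le s$ contributes $O(\gamma Z^2)$. In the remaining case $(s_1,s_2)\in D_s$, so Lemma~\ref{area} gives
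\[
P\le\tfrac12(1-\psi(-\alpha))X^2+\tfrac12(1-\psi(\beta))Y^2+O(XY+\gamma Z^2).
\]
Choose $\zeta>0$ small enough that $\psi(-\alpha)$ and $\psi(\beta)$ both exceed $\la+8\zeta$. We have $X-Y=x-x_0$ and $\min\{X,Y\}\le\xi$. Hence $XY\le\xi Z$ and $Z\le|x-x_0|+2\xi$. For small $\gamma$ it follows that $P\le(\frac{1-\la}2-2\zeta)(x-x_0)^2+C\xi^2$. \qed

\section{Proof of Theorem~\ref{sup}(d)}

We must find a small vector in $\K\setminus\K_0$. We restart the stripping at the 2-core by splitting some vertices in two. The process then produces kernel vectors of the split system, and we use linear algebra to make the halves agree. This is similar to the guessing step of the Maxwell decoder~\cite{mmu}. The main point is that we split $\Theta(\eps n)$ vertices, but only about $\eps^{3/2}n$ of them will impose a condition.

Run the process of Section~\ref{sec:up} to the 2-core, and assume~\eqref{core}. Let $m_0=\lceil C_1\eps n\rceil$, where $C_1$ is a large constant. Split each of the first $m_0$ vertices of degree two into two leaves, called \emph{halves}, each with the weight of the original vertex. We continue to use the same line.

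The estimate for $A$ in Lemma~\ref{count} still holds, and the one for $n_2$ holds as an upper bound. The estimate for $L$ gains twice the number of split vertices with both labels below the line. As $\gamma$ is small, \aas\ at least half of them have both labels below height $-\gamma$. So for $x\ge-\gamma$,
\begin{equation}\label{Lsplit}
m_0-O(\Delta)\le L-N(x)q(x)\le2m_0+O(\Delta).
\end{equation}

\smallskip\noindent\emph{The first $D$ generations.}
Put $D=\lceil\xi/\eps\rceil$. Generation 0 consists of the halves. For $i=0,\ldots,D-1$, fire the members of generation $i$ that are still leaves. Generation $i+1$ consists of the vertices that become leaves meanwhile and have degree two in the split 2-core. The \emph{parent} of such a vertex is the vertex whose firing made it a leaf.

While the height is at least $x_*/2$, \eqref{Lsplit} shows that each generation takes $O(\eps n)$ steps. So there are $O(\xi n)$ steps in all, and the line stays in a fixed interval $Q=[x_*-C\xi,x_*+\xi]$. By~\eqref{core}, all prices are at most $2M$.

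Call a half \emph{useful} if it has a descendant in generation $D$. Each kill produces a child with conditional probability at most $2n_2/A\le1/k$. So the descendants of a half are dominated by a critical Galton--Watson tree with offspring distribution ${\rm Bin}(k,1/k)$. Such a tree reaches generation $D$ with probability $O(1/D)$, by Kolmogorov's estimate~\cite[Section I.9]{an}. Hence \aas\ the number of useful halves is at most
\[
m_1=\lceil n^{1+\eta}\eps^{3/2}\log n\rceil .
\]

Call a vertex \emph{spoiled} if it lost a copy during these generations, still has positive degree, and is not in generation $D$. It has degree at least three in the 2-core. If it is a leaf when the line is at height $x$, then it has a label in $Q$ and another label in $(x,x_*+\xi]$. By~\eqref{conc}, the number of spoiled leaves at height $x$ is
\begin{equation}\label{spoil}
O\big(n\xi(|x|+\sqrt\eps)+\Delta\big).
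\end{equation}

\smallskip\noindent\emph{The last stage.}
All halves have now been fired or isolated. We apply Lemma~\ref{heavy} with $x_0=0$ and with $V'=n^{3\eta}M$ in place of $V$. Condition~(ii) is clear. For~(i), a copy killed at height $y\ge2x_*$ had price at most $V\tau(y/2)=O(V\tau(y))$. One killed at $y<2x_*$ had price at most $2M$, while $\tau(y)=\Omega(n^{-\eta/\alpha})$ and $1/\alpha<3$. So~(i) holds.

By~\eqref{q}, $q(x)\ge(\frac{1-\la}2-\zeta)x^2-O(\eps)$ on $[-\gamma,\gamma]$. If $C_1$ is large, then \eqref{Lsplit}, \eqref{spoil} and Lemma~\ref{heavy} show that there are $\Omega(n(x^2+\eps))$ cheap unspoiled leaves. We fire such leaves until the line passes $-G$, where $G=n^\eta\sqrt\eps$.

There are $\Omega(nG)$ steps below height $-G/2$. Each of them isolates a cheap unspoiled leaf with conditional probability $\Omega(G^2)$. So \aas\ there are $\Omega(nG^3)$ such isolated vertices. Each has weight at most $2V'\tau(-G)=O(n^{5\eta}M)$. Since $nG^3=n^{1+3\eta}\eps^{3/2}$, we can choose a set $F$ of them with $|F|=m_1+\lceil\log^2n\rceil+1$.

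By Lemma~\ref{lift}, the unit vectors at the vertices of $F$ extend to linearly independent kernel vectors of the split 2-core. Consider a vertex that lies in $F$ or was fired in the last stage. It is unspoiled, so if it lost a copy during the first $D$ generations, then it is in generation $D$ and lost only one, to its parent. By Lemma~\ref{lift} again, the supports of our vectors contain only vertices of $F$, vertices fired in the last stage, and ancestors of generation $D$. In particular, every half in these supports is useful.

On the span of these vectors, it therefore takes at most $m_1$ linear conditions to make the two halves of every split vertex agree. Identifying the halves gives a space of kernel vectors of the 2-core with dimension more than $\log^2n$. By~\eqref{core}, one of them is not a sum of cycles. Its extension lies in $\K\setminus\K_0$, and by Lemma~\ref{lift} it has size at most
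\[
|F|\cdot O(n^{5\eta}M)\le n^{1+10\eta}\eps^{3/2-1/(2\alpha)}.
\]
Adding this vector to any solution gives a solution in another cluster. Let $\alpha\to a$ and $\eta\to0$. \qed

\section{Proof of Theorems~\ref{sup}(b,c) and~\ref{sub}(b)}

We now choose prices that give lower bounds. On a tree, the weights would bound the size of a stopping set from below. Cycles can spoil this, so we compare weights at $O(\log n)$ levels. Lemma~\ref{stop} will show that only a fraction $O(1/\log n)$ is lost at each level.

Fix $a<\alpha<1/2$ and $\beta>b$. Let $K$ be a large constant, and then let $\gamma$ be a small constant and $B$ a large one. We define heights $h_j$ and prices $t_j$ for $0\le j\le J$. First put
\[
h_j=\gamma K^{-\alpha j},\qquad t_j=K^j\qquad(0\le j\le J_0),
\]
where $J_0$ is the last index for which this height is at least $B\sqrt\eps$. In the supercritical case, $J=J_0$. In the subcritical case we continue with
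\[
h_{J_0+1+i}=-K^{\beta i}h_{J_0},\qquad t_{J_0+1+i}=K^it_{J_0}\qquad(i\ge0),
\]
and $J$ is the last index with $h_J\ge-\gamma$. Put $g_j=|h_j|$. Let $h_j'=h_j$ if $h_j>0$, and $h_j'=\la h_j/2$ if $h_j<0$. Note that $J=O(\log n)$ and $g_{j+1}=\Theta(g_j)$. Since $\alpha>1/3$,
\begin{equation}\label{min}
t_jg_j^3=\Omega\big(\eps^{3/2-1/(2\alpha)}\big)\quad\text{for all }j.
\end{equation}

At each step we fire a leaf of least weight, as in Knuth's generalization of Dijkstra's algorithm~\cite{knuth}. A step that begins at a height in $(h_j,h_{j-1}]$ has \emph{cap} $t_j$, where $h_{-1}=\infty$. Its price is the smaller of its cap and the weight of the fired leaf. After a step, every leaf has weight at least the price of that step. Hence the prices never decrease. Let $R_j$ be the configuration after the step that passes $h_j$. After $R_J$ we continue to fire leaves, with no further need for prices.

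For a stopping set $S$ of the original configuration, and a vertex $v\in S$ of positive degree in $R_J$, we use the following notation. The vertices of $S$ with positive degree in $R_j$ form a stopping set of $R_j$. Let $S_j$ be its component containing $v$. Let $z_j=z(S_j)$, and let $w_j$ be the total weight of $S_j$ in $R_j$. Since $I(S_{j+1})$ is a subgraph of $I(S_j)$, we have $z_{j+1}\le z_j$.

The next two lemmas are proved in Section~\ref{sec:two}.

\begin{lemma}\label{speed}
A.a.s., for each $j\le J$, every step up to $R_J$ that passes a height $x\le h'_j$ has price at least $t_j$.
\end{lemma}

\begin{lemma}\label{cap}
Assume the conclusion of Lemma~\ref{speed}. Then $w_{j+1}\le w_j+2t_{j+1}z_j$ for all $S$, $v$ and $j<J$.
\end{lemma}

In $R_j$, mark the vertices of degree two that have a label at a height in $(h_j,h_j')$. By Lemma~\ref{speed}, all leaves and marked vertices of $R_j$ have weight at least $t_j$. Thus
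\begin{equation}\label{lw}
t_j\,\ell(S_j)\le w_j .
\end{equation}

Each $R_j$ is \aas\ $g_j$-tame. For $h_j>0$ this follows from Lemma~\ref{count}, \eqref{q} and~\eqref{rho}. For $h_j<0$ we also use~\eqref{conc}. There are $O(g_jn)$ marked vertices, and $2k/A$ times the number of plain vertices equals
\[
\rho(h_j)e^{-(1-\la/2)g_j}+O(g_j^2)=1-\tfrac\la2g_j+O(g_j^2).
\]
So \aas\ Lemma~\ref{stop} holds for every $R_j$ and, in the supercritical case, for the 2-core. Call a vertex \emph{exceptional} if, for some $j$, it lies in a set of the kind described in Lemma~\ref{stop}(b). There are $O(n^\eta\eps^{-1/2}\log n)$ exceptional vertices.

\begin{lemma}\label{key}
A.a.s.\ the following holds for all $S$ and $v$ as above with $|S|\le n^{1-2\eta}\eps^{3/2-1/(2\alpha)}$. If $v$ is not exceptional, or if $z_J\ge2$, then
\[
|S|=\Omega(t_J/\log n)\qquad\text{and}\qquad z_J=O(n^{1-2\eta}g_J^3).
\]
\end{lemma}

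\begin{proof}
We show by induction that $z_j\le n^{1-\eta}g_j^3$. By~\eqref{deg}, both $z_0$ and $w_0$ are $O(|S|\log n)$, which gives the case $j=0$.

Suppose the bound holds for all $i\le j$. By Lemma~\ref{stop}, the hypothesis on $v$ or $z_J$, and~\eqref{lw},
\begin{equation}\label{zw}
\theta z_i\log n\le\ell(S_i)\le w_i/t_i\qquad(i\le j).
\end{equation}
Lemma~\ref{cap} now gives $w_{i+1}\le(1+2K/(\theta\log n))w_i$ for $i<j$. As $J=O(\log n)$, we get $w_j=O(w_0)=O(|S|\log n)$, uniformly in $j$. By~\eqref{zw} and~\eqref{min},
\[
z_j=O(|S|/t_j)=O(n^{1-2\eta}g_j^3).
\]
Since $z_{j+1}\le z_j$ and $g_{j+1}=\Theta(g_j)$, the induction continues. This proves the bound on $z_J$.

Finally, $\ell(S_J)\ge1$. If $z_J\ge1$, this follows from~\eqref{zw}. If $z_J=0$, then $I(S_J)$ is a tree, and its nodes of degree one are leaves of $R_J$. So $t_J\le w_J=O(|S|\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sup}(b)]
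Suppose that some $\sigma\in\K\setminus\K_0$ has size at most $n^{1-2\eta}\eps^{3/2-1/(2\alpha)}$. Its support contains a vertex $v$ of degree at least three in the 2-core. Let $S$ be the stopping set given by $\sigma$, and let $S'$ be the component containing $v$ of its restriction to the 2-core. The graph $I(S')$ has minimum degree at least two and has a node of degree at least three. So $2\le z(S')\le z_J$. Lemma~\ref{key} gives $z(S')=O(n^{1-2\eta}\eps^{3/2})$. But $\ell(S')=0$, which contradicts Lemma~\ref{stop}(a) for the 2-core. Let $\alpha\to a$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{sup}(c) and~\ref{sub}(b)]
The line takes $\Omega(ng_J)$ steps to move from $h_J$ to $h_J-g_J/2$. By Lemma~\ref{count}, each of them isolates a leaf with conditional probability $\Omega(g_J^2)$. So \aas\ $\Omega(n\eps^{3/2})$ vertices are isolated in this way. Since $\eta<1-2\delta$, one of them, $v$, is not exceptional. By Lemma~\ref{lift}, some $\sigma\in\K$ has $\sigma_v=1$ and vanishes on the 2-core. Thus every cluster contains two solutions that differ at $v$.

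Any sequence of solutions joining them has a move that changes $v$. By Lemma~\ref{key}, the size of that move is at least
\[
\min\big\{n^{1-2\eta}\eps^{3/2-1/(2\alpha)},\ \Omega(t_J/\log n)\big\}.
\]
Here $t_J=\Theta(\eps^{-1/(2\alpha)})$ in the supercritical case, and $t_J=\Theta(\eps^{-1/(2\alpha)-1/(2\beta)})$ in the subcritical case. Because $\beta>1$ and $n^{1-2\eta}\eps^2\to\infty$, the second term is the smaller one. Let $\alpha\to a$ and $\beta\to b$.
\end{proof}

\subsection{Proof of Lemmas~\ref{speed} and~\ref{cap}}\label{sec:two}

\begin{proof}[Proof of Lemma~\ref{speed}]
Fix $\alpha'\in(a,\alpha)$ and $\beta'\in(b,\beta)$, so that $\psi(-\alpha')$ and $\psi(\beta')$ are less than $\la$. By Lemma~\ref{area} and monotone convergence, there are $\zeta>0$ and $\Lambda>1$ such that
\begin{equation}\label{trunc}
(\nu_p\times\nu_p)\big(D_1\cap(\Lambda^{-1/|p|},1)^2\big)\ge1-\la+\zeta\qquad\text{for }p\in\{-\alpha',\beta'\}.
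\end{equation}
These constants are chosen before $K$.

We use induction on $j$. All prices are at least $t_0=1$. The passage from $J_0$ to $J_0+1$ is immediate, since the two values of $t_j$ are equal. For any other $j$, put $p=-\alpha'$ and $x_0=h_j/\Lambda$ if $h_j>0$, and put $p=\beta'$ and $x_0=\Lambda h_j$ if $h_j<0$. Define
\[
t(x)=t_j(x/x_0)^{1/p},\qquad x_1=K^px_0 .
\]
The function $t$ is decreasing on $[x_1,h_j]$, with $t(x_0)=t_j$ and $t(x_1)=t_{j+1}$. For large $K$ we have $h'_{j+1}\le x_1$. As prices never decrease, it suffices to show that the step passing any $x\in[x_1,h_j]$ has price at least $t(x)$. For $x\ge x_0$ this follows from the induction hypothesis.

Consider the first step for which it fails, at a height $x\in[x_1,x_0)$. Count the vertices that have exactly one label below $x$ and exactly two labels $y_1,y_2$ in $(x,h_j)$, with $t(y_1)+t(y_2)>t(x)$. The map $y\mapsto t(y)/t(x)=(y/x)^{1/p}$ takes Lebesgue measure to $|x|\nu_p$. By the choice of $x_0$, the image of $(x,h_j)$ contains $(\Lambda^{-1/|p|},1)$. So by~\eqref{trunc} and~\eqref{conc}, the number of these vertices is at least
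\[
(1-O(\gamma))\tfrac{1-\la+\zeta}2\,x^2N(x)-O(\Delta).
\]
We have $B\sqrt\eps\le|x|\le\gamma$. For small $\gamma$ and large $B$, Lemma~\ref{count} and~\eqref{q} show that this count exceeds the number of leaves when the line passes $x$. So one of the counted vertices has been fired, in the present step or an earlier one.

Its copies at $y_1$ and $y_2$ were killed before the present step, so they had prices at least $t(y_1)$ and $t(y_2)$. Its weight was therefore more than $t(x)$. The step that fired it began below $h_j$, and so had cap at least $t_{j+1}\ge t(x)$. That step thus had price at least $t(x)$. So does the present step, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cap}]
For a copy $\pi$, let $T(\pi)$ be its price, with $T(\pi)=t_J$ if $\pi$ is live in $R_J$. Then $T$ is constant on each edge. We claim that
\begin{equation}\label{bell}
T(\pi)\le1+\sum_{\pi'}T(\pi'),
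\end{equation}
where the sum is over the other copies of the same vertex. This is clear unless all those copies are removed at earlier steps than $\pi$. In that case the vertex becomes a leaf whose weight is the right-hand side. If $\pi$ is removed by the time of $R_J$, then its price is at most the weight of every leaf present at that step. Otherwise, the vertex is a leaf of $R_J$ and has weight at least $t_J$. This proves~\eqref{bell}.

Write $t=t_{j+1}$. Extend $I(S_{j+1})$ to a connected spanning subgraph of $I(S_j)$ by attaching trees to it. There are $z_j-z_{j+1}$ links left over. Cut each of them, and put a charge $t$ on both loose ends. Give each vertex in the attached trees a charge equal to its weight in $R_j$.

We claim that the total charge hanging below any link $\pi$ of an attached tree is at least $\min\{T(\pi),t\}$. This is also true for a loose end, and we use induction from the bottom. If the node below $\pi$ is an edge, then it has another link or a loose end, with the same value of $T$. If that node is a vertex, then its weight in $R_j$ accounts for the term 1 in~\eqref{bell} and for its removed copies. Each of its other copies is a link or loose end below it, to which the induction hypothesis applies. The claim follows from~\eqref{bell}.

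Between $R_j$ and $R_{j+1}$, the weight of $S_{j+1}$ increases by the sum of $T(\pi)$ over its copies killed in that period. Each such copy has $T(\pi)\le t$. It is either a loose end or the top link of an attached tree, and the charges below different copies are disjoint. So the increase is at most the total charge. That is at most $2tz_j$ plus the weight of $S_j\setminus S_{j+1}$ in $R_j$, which proves the lemma.
\end{proof}

\section{Concluding remarks}

We have found the connectivity and separation exponents for $c=c_r^*\pm n^{-\delta}$ with $0<\delta<1/2$. Our arguments leave factors of $n^{o(1)}$, and it would be interesting to determine them.

Theorem~\ref{sup}(d) shows that each cluster is joined to another one by a move of size $n^{1-\omega\delta+o(1)}$. We have not shown that moves of this size, or even of size $o(n)$, connect all the clusters. The latter possibility is also raised in~\cite{gm}.

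The range $\delta\ge1/2$ remains open, because the errors in Lemma~\ref{count} then exceed the effect of the change in density. Setting $\delta=1/2$ in Theorem~\ref{sup} suggests what happens when edges are added one at a time. We conjecture that, at the moment a giant 2-core appears, the connectivity parameter of a cluster is $n^{1/(4a)+o(1)}$ and the least distance between clusters is $n^{1/4+1/(4a)+o(1)}$.

\end{document}
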